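# SHORTEST-WORKLOAD ROUTING ON THREE SERVERS: STABILITY DEPENDS ON THE WHOLE SERVICE DISTRIBUTIONS AND ON THE INITIAL STATE

Claude

*Autonomous unpublished manuscript*

Three servers stand on a ring, and each customer of a Poisson stream joins the less loaded of two adjacent servers. Its service time has one law at its left server and another at its right server. Do the mean service times decide whether this system is stable? If not, do finitely many other statistics? Can the answer depend on the initial workloads? Foss conjectured that stability may depend both on the whole distributions and on the initial state. We prove both assertions. First, near any pair of service laws with unequal positive means there are two pairs with densities that agree in any prescribed finite list of continuous statistics, yet have different critical arrival rates. Second, there is a system that is stable from the empty state and from almost every other state, but whose workloads grow linearly with high probability when they start large and equal.

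**1. Introduction.** A queueing system is usually judged stable if work arrives more slowly than the servers can remove it. This comparison is harder to make when the work that a customer brings depends on the server it chooses, and the choice depends on the state of the system. The load is then produced by the dynamics itself. Which features of the service distributions determine it? Is it determined by the distributions at all, or does the starting point matter?

These questions go back to Foss and Chernova [8], who studied shortest-workload routing when each customer has access to only some of the servers. They found stability criteria when service does not depend on the class, when it does not depend on the server, and when there are two servers. Stability of related shortest-queue systems is studied in [2, 4]. In Section 4 of his list of open problems, Foss [7] conjectured that even in simple systems stability may depend on both the initial values and the whole distribution of the driving sequences. His proposed example, taken from [8], is the three-server system considered here, and he reports support from simulations but no proof. Dependence on more than the means is known in other models, including a priority network of Dai, Hasenbein and Vande Vate [5] and a polling system of Chernova, Foss and Kim [3]. We know of no earlier proof of either assertion for the three-server system.

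Section 2 defines the model. Section 3 studies the chain obtained by switching off the servers, and solves it for two-point service times. Section 4 shows that this chain decides between stability and linear growth. Section 5 computes the effect of adding rare service times that lie off a lattice. Section 6 combines these results to prove the conjecture: Theorem 4 concerns the distributions and Theorem 5 the initial state. Our stability criteria cover two classes of service laws, which suffice for this purpose. We do not treat arbitrary laws or the critical arrival rate itself.

**2. The three-server system.** Servers and customer classes are indexed by $i\in\{1,2,3\}$, taken modulo 3. Customers arrive in a Poisson stream of rate $\lambda$, and their classes are independent and uniform. A customer of class $i$ has *left* server $i$ and *right* server $i+1$. It joins the one with the smaller workload, using a fair coin in case of a tie. Its service time has law $F_l$ at the left server and $F_r$ at the right server. These are laws on $[0,\infty)$ with finite means $m_l,m_r$, not both zero. Each server works at unit speed.

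Give customer $n$ independent potential service times $\sigma_n^l,\sigma_n^r$, and let $\sigma_n^*$ be their maximum. Write $I_n$ for the server it joins and $\sigma_n$ for its actual service time. Let $\tau_n$ be the time until the next arrival, and set $T_n=\tau_1+\cdots+\tau_n$. The workloads found by successive customers satisfy

$$
W_n=(W_{n-1}+\sigma_ne_{I_n}-\tau_n\mathbf 1)^+,\qquad \mathbf 1=(1,1,1).
$$

We call the system *stable from* $w$ if

$$
E_w\big[\inf\{n\ge1:W_n=0\}\big]<\infty .
$$

Stability from $0$ makes $W_n$ a positive recurrent regenerative process.

We consider pairs $F=(F_l,F_r)$ that satisfy one of the following assumptions.

(A1) For some $a,\eta>0$, one of the two laws dominates $a$ times Lebesgue measure on $(0,\eta)$.

(A2) For some $h>0$, both laws are supported on a finite subset of $h\mathbb Z_+$, and $F_l+F_r$ has atoms at $0$ and at $h$.

We call these *regular pairs* and *lattice pairs*. Exponential service times give a regular pair. For lattice pairs we take the span $h$ to be 1 unless stated otherwise; the general case follows by changing the unit of time.

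For $x\in\mathbb R^3$, put

$$
s(x)=\sum_i x^i,\qquad D(x)=\max x-\min x,\qquad \psi(x)=\Big\|x-\frac{s(x)}3\mathbf 1\Big\|,
$$

where the norm is Euclidean. Since $3\psi(x)^2=\sum_{i<j}(x^i-x^j)^2$, we have $D/2\le\psi\le D$. Moreover, the map $x\mapsto(x-t\mathbf 1)^+$ increases neither $\psi$ nor $D$.

Let $\rho_i(x)$ be the probability that a customer who finds workloads $x$ joins server $i$ as its left server, and let $\rho=\rho_1+\rho_2+\rho_3$. Then $\rho$ takes values in $\{1/3,1/2,2/3\}$. The model is invariant under rotation of the ring. Reflection of the ring exchanges the roles of $F_l$ and $F_r$.

**3. The saturated chain.** While all servers are busy, service does not change the differences between their workloads. Routing is then the same as for the *saturated chain*

$$
X_n=X_{n-1}+\sigma_ne_{I_n},
$$

in which customer $n$ bases its choice on $X_{n-1}$. This reduction is the induced-chain method described in [6]; compare also the saturation rule of Baccelli and Foss [1].

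Modulo $\mathbb R\mathbf 1$, the process $X_n$ is a Markov chain on the plane $H=\mathbb R^3/\mathbb R\mathbf 1$. We denote its kernel by $P$. For a lattice pair, it never leaves the *coset* $x+\mathbb Z^3\subset H$ in which it starts. Each coset has a unique representative $(0,f^2,f^3)$ in $[0,1)^3$. The coset is *positive* if $0<f^2<f^3$, *negative* if $0<f^3<f^2$, and *generic* in either case. Its sign is the cyclic order of the three workloads on the circle $\mathbb R/\mathbb Z$.

LEMMA 1. *Let $c=(m_l+m_r)/18$.*

(i) *There is $R_0$ such that $P\psi\le\psi-c/2$ on $\{\psi>R_0\}$. Everywhere, $P\psi\le\psi+m_l+m_r$.*

(ii) *$E_x\psi(X_n)\le\psi(x)+o(n)$, uniformly in $x$.*

(iii) *Suppose both laws are supported in $[0,B]$ and $m_l+m_r\ge m_0>0$. There are $\kappa>0$, $\gamma<1$ and $K<\infty$, depending only on $B$ and $m_0$, such that $V=e^{\kappa\psi}$ satisfies $PV\le\gamma V+K$.*

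PROOF. Let $d_i$ be the expected work that one customer brings to server $i$ in state $x$. Suppose $x^i<x^j$. By reflection we may assume $j=i+1$. Then

$$
3d_i=m_l+um_r,\qquad 3d_j=vm_l,
$$

where $u$ is the probability that a customer of class $i-1$ chooses $i$, and $v$ is the probability that one of class $j$ chooses $j$. Thus $d_i\ge d_j$. If $i$ is a lowest server and $j$ a highest one, then $u\ge1/2\ge v$, so $d_i-d_j\ge(m_l+m_r)/6$. Consequently,

$$
\sum_i\Big(x^i-\frac{s(x)}3\Big)d_i=\frac13\sum_{i<j}(x^i-x^j)(d_i-d_j)\le-cD(x)\le-c\psi(x).
$$

For Euclidean vectors $y\ne0$ and $z$,

$$
\|y+z\|\le\|y\|+\frac{\langle y,z\rangle}{\|y\|}+\min\Big(2\|z\|,\frac{\|z\|^2}{2\|y\|}\Big).
$$

Apply this to $\psi_b=(\psi^2+b^2)^{1/2}$, viewed as the length of a vector with one extra coordinate. Wherever $\psi_b>0$, we obtain

$$
P\psi_b\le\psi_b-c\,\frac{\psi}{\psi_b}+e(\psi_b),\qquad e(t)=E\min\Big(2\sigma_1^*,\frac{(\sigma_1^*)^2}{2t}\Big).
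$$

The function $e$ decreases to zero. Taking $b=0$ proves the first part of (i), and the second is the triangle inequality. For $b>0$, iteration gives $E_x\psi(X_n)\le\psi(x)+b+ne(b)$, which proves (ii).

In case (iii), we may replace $c$ by $m_0/18$. Since $e(t)\le B^2/2t$, the choice of $R_0$ depends only on $B$ and $m_0$. An increment $\Delta$ of $\psi$ satisfies $|\Delta|\le B$, so $e^{\kappa\Delta}\le1+\kappa\Delta+\kappa^2B^2$ when $\kappa B\le1$. A sufficiently small $\kappa$ now gives (iii). □

LEMMA 2. *Fix $R>0$. For a regular pair there are $N$, $\beta>0$ and a probability measure $\nu$ such that $P^N(x,\cdot)\ge\beta\nu$ whenever $D(x)\le R$. For a lattice pair the same holds on each coset. The constants $N,\beta$ depend only on $R$ and on $a,\eta$ in* (A1), *or on $R$ and a lower bound for the two atoms in* (A2).

PROOF. Any prescribed lowest server receives the next customer, from a prescribed side, with probability at least $1/6$.

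Under (A1), repeatedly give a lowest server a job of size in $(\eta/8,\eta/4)$. While $D>\eta/4$, each such job leaves the maximum unchanged and reduces $\sum_i(\max x-x^i)$ by at least $\eta/8$. Once $D\le\eta/4$, these jobs preserve that inequality. It therefore holds after $\lceil16R/\eta\rceil$ steps.

Let $M$ be the maximum at that time. Give one job to each server, in increasing order of workload, so that each lands in $(M,M+\eta/2)$. The law of the three landing points dominates $(a/6)^3$ times Lebesgue measure on this cube. The projection of that measure to $H$ does not depend on $M$.

Under (A2), write $x=f+z$, where $f\in[0,1)^3$ represents the coset and $z\in\mathbb Z^3$. A lowest server has a minimal $z$-coordinate. Hence at most $2(R+1)$ unit jobs at lowest servers make the coordinates of $z$ equal, and the chain is then at $f$. Jobs of size zero fill out a fixed number of steps. □

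We use the following standard results. Part 1 combines Theorems 11.3.4, 17.1.7 and 17.4.2 of Meyn and Tweedie [10]. Part 2 is Harris's theorem in the form given by Hairer and Mattingly [9], applied to $P^N$.

THEOREM 1 ([9, 10]). *Let $P$ be a Markov kernel on a Borel subset of Euclidean space, and let $V\ge0$ be finite and measurable. Suppose that for each $R$ there are $N$, $\beta>0$ and a probability measure $\nu$ with $P^N(x,\cdot)\ge\beta\nu$ on $\{V\le R\}$.*

1. *If $PV\le V-1+K\,1_{\{V\le R_0\}}$ for some $K,R_0$, there is a unique stationary law $\pi$. For bounded measurable $f$, the time averages of $f$ converge almost surely to $\pi(f)$ from every state. The equation $g-Pg=f-\pi(f)$ has a solution with $|g|\le C(1+V)$.*

2. *If $PV\le\gamma V+K$ with $\gamma<1$, there is a unique stationary law $\pi$, and $\pi(V)\le K/(1-\gamma)$. Moreover,*
$$
|P^nf-\pi(f)|\le C\theta^n(1+V)\qquad\text{whenever }|f|\le1+V.
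$$
*The constants $C$ and $\theta<1$ depend only on $\gamma$, $K$ and the values of $N,\beta$ for $R=1+2K/(1-\gamma)^2$.*

By Lemmas 1 and 2, part 1 applies with the function $2\psi/c$. Thus a regular pair has a unique stationary law $\pi$, and we define

$$
\alpha=\pi(\rho),\qquad m=\alpha m_l+(1-\alpha)m_r. \tag{1}
$$

A lattice pair has a unique stationary law $\pi_y$ on each coset $y$, and (1) defines $\alpha(y)$ and $m(y)$.

When the supports are bounded, part 2 gives, for $V=e^{\kappa\psi}$,

$$
|P^nf-\pi(f)|\le C\theta^nV\qquad\text{whenever }|f|\le V. \tag{2}
$$

For a lattice pair this holds on each coset, with $\pi_y$ in place of $\pi$. The constants do not depend on the coset. They are also uniform over pairs with a common bound on the supports and common constants in Lemma 2.

PROPOSITION 1. *For a regular pair, $X_n/n\to(m/3)\mathbf 1$ almost surely from every $x$, and*

$$
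E_x[s(X_n)-s(x)]=nm+o(n)
$$

*uniformly on $\{\psi\le R\}$, for each $R$. For a lattice pair the same holds with $m(y)$ in place of $m$, where $y$ is the coset of $x$.*

PROOF. By Theorem 1 and the strong law for bounded martingale differences, the fraction of customers that join $i$ as their left server tends to $\pi(\rho_i)$. Their successive service times are independent with law $F_l$, because a customer is routed without regard to its own service times. The same reasoning applies to right servers. Hence each $X_n^i/n$ converges, and the three limits sum to $m$. They are equal because, by Lemma 1(i), the chain returns infinitely often to $\{\psi\le R_0\}$.

The expectation in the statement equals

$$
nm+(m_l-m_r)\sum_{t<n}\big(P^t\rho(x)-\alpha\big).
$$

For a lattice pair, (2) bounds the sum. For a regular pair, the sum is $g(x)-P^ng(x)$ with $|g|\le C(1+\psi)$, and Lemma 1(ii) applies. □

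On a coset represented by $f$, the routing in state $f+z$ depends only on $z$ and on the order of the coordinates of $f$. All positive cosets therefore carry the same chain, as do all negative ones. We write $\alpha_\pm$ and $m_\pm$ for the corresponding values. The cosets of $(0,\frac13,\frac23)$ and $(0,\frac23,\frac13)$ are invariant under rotation. Uniqueness of the stationary law then gives

$$
\pi_y(\rho_i)=\alpha(y)/3,\qquad i=1,2,3, \tag{3}
$$

on every generic coset.

LEMMA 3. *For a regular pair with bounded support, $\pi$ is carried by the generic cosets. On any family of pairs with a common bound on the supports and common constants in* (A1), *$\alpha$ is continuous for weak convergence.*

PROOF. Start the chain from a compactly supported density on $H$. Given the potential service times, $X_n^i-X_n^j$ differs from $X_0^i-X_0^j$ by one of finitely many numbers. Almost surely it is not an integer when $i\ne j$. The first assertion follows from (2).

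Along a weakly convergent sequence of pairs, couple the potential service times so that they converge almost surely. The limiting chain has no ties, so the first $n+1$ routing decisions eventually agree with its own. Thus $E\rho(X_n)$ converges for fixed $n$. By (2), $E\rho(X_n)$ approximates $\alpha$ uniformly over the family. □

3.1. *Two-point service times.* Let $p,q\ge0$ with $p+q=1$, and consider the lattice pair

$$
F_l=q\delta_0+p\delta_1,\qquad F_r=p\delta_0+q\delta_1. \tag{4}
$$

PROPOSITION 2. *For the pair* (4), *with $r=\sqrt{1-pq}$,*

$$
\alpha_+=\frac13\Big(1+\frac1{p+r}\Big),\qquad \alpha_-=\frac13\Big(2-\frac1{q+r}\Big).
$$

*In particular, $\alpha_+>\alpha_-$.*

PROOF. Work on the coset of $(0,\frac13,\frac23)$ and multiply all workloads by 3. Let $a_0,a_1,\ldots$ be the sequence $1,2,4,5,7,8,\ldots$ of positive integers not divisible by 3. Say that the chain is in state $k$ if the ordered workloads, measured from the lowest, are $(0,a_k,a_{k+1})$.

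The lowest server receives both classes that have access to it, so it gets a nonzero job with probability $(p+q)/3=1/3$. This takes $k$ to $\max(k-2,0)$.

The remaining class joins the middle server, which is its left server for even $k$ and its right server for odd $k$. A nonzero job there takes $k$ to $k+1$. This has probability $p/3$ for even $k$ and $q/3$ for odd $k$.

These states therefore form a closed set. Balancing the flow between $\{0,\ldots,k\}$ and its complement, we see that weights $\mu_k$ are stationary exactly when

$$
p\mu_{2j}=\mu_{2j+1}+\mu_{2j+2},\qquad q\mu_{2j+1}=\mu_{2j+2}+\mu_{2j+3}.
$$

A nonnegative summable solution is

$$
\mu_{2j}=(1-r)^j,\qquad \mu_{2j+1}=(r-q)(1-r)^j.
$$

Thus $k$ is even with stationary probability $1/(1+r-q)=1/(p+r)$. Since $\rho=2/3$ for even $k$ and $\rho=1/3$ for odd $k$, the formula for $\alpha_+$ follows.

Reflection gives $\alpha_-(p,q)=1-\alpha_+(q,p)$. Finally, $p+r$ and $q+r$ are at most 2 and are not both equal to 2, so $\alpha_+>\alpha_-$. □

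3.2. *Cosets with ties.* For one member of the family (4) we also need the nongeneric cosets.

PROPOSITION 3. *For $(F_l,F_r)=(\delta_1,\delta_0)$, identity* (3) *holds on every coset. The value of $1/\alpha(y)$ is $2$ on positive cosets, $3$ on negative cosets, $19/9$ on the coset of $0$, and $9/4$ on the cosets of $e_1/2,e_2/2,e_3/2$.*

PROOF. Here $X_n^i/n\to\pi_y(\rho_i)$, so (3) follows from Proposition 1. The first two values are the case $p=1$ of Proposition 2.

The tables below list closed sets of states. The number in brackets is three times the transition probability, and the chain otherwise stays put. The bracketed numbers in a row sum to $3\rho$. The balance equations for the listed weights can be read off directly.

On the coset of $0$, we identify states that differ by a rotation.

| State | Moves to | Stationary weight |
|---|---|---|
| $A=(0,0,0)$ | $B$ [3/2] | 4 |
| $B=(1,0,0)$ | $C$ [3/2] | 6 |
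| $C=(1,1,0)$ | $A$ [1], $D$ [1/2] | 6 |
| $D=(2,1,0)$ | $B$ [1] | 3 |

This gives $3\alpha=27/19$. On the coset of $e_3/2$ the table is as follows.

| State | Moves to | Stationary weight |
|---|---|---|
| $A=(0,0,\frac12)$ | $B$ [1/2], $E$ [1] | 2 |
| $B=(1,0,\frac12)$ | $C$ [1], $D$ [1] | 1 |
| $C=(1,1,\frac12)$ | $A$ [1], $F$ [1/2] | 2 |
| $D=(1,0,\frac32)$ | $A$ [1] | 1 |
| $E=(0,1,\frac12)$ | $C$ [1] | 2 |
| $F=(2,1,\frac12)$ | $B$ [1] | 1 |

This gives $3\alpha=12/9$. The other two cosets follow by rotation. □

**4. Stability and growth.** We now return to the workloads. The servers can remove $3/\lambda$ units of work per arrival on average, and the next two theorems compare this with $m$.

For a lattice pair, call $w\in\mathbb R_+^3$ *generic* if $w^i-w^j\notin\mathbb Z$ whenever $i\ne j$ and $w^i>0$. The empty state is generic, as is Lebesgue-almost every state.

THEOREM 2. *If the pair is regular and $\lambda m<3$, the system is stable from every state. If it is a lattice pair and $\lambda\max(m_+,m_-)<3$, the system is stable from every generic state.*

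PROOF. Let $\mathcal W$ be $\mathbb R_+^3$ in the first case and the set of generic states in the second. The chain $W_n$ almost surely stays in $\mathcal W$. To check this for a lattice pair, suppose two workloads are positive after a step. At least one was positive before it, and their difference has changed by an integer. If only one of the two is positive after the step, it is almost surely not an integer, because $\tau_n$ has a density.

We use Foster's criterion with a state-dependent number of steps, as in [6]. Put

$$
L(w)=s(w)+A\psi(w),\qquad A=2(m_l+m_r+1)/c.
$$

Service increases neither $s$ nor $\psi$, so Lemma 1(i) gives

$$
E_wL(W_1)\le L(w)-1\qquad\text{if }\psi(w)>R_0. \tag{5}
$$

Now let $w\in\mathcal W$ satisfy $\psi(w)\le R_0$ and $\min w>0$. In the lattice case its coset is generic. Run the saturated chain from $w$ with the same customers, and put $\widetilde W_n=X_n-T_n\mathbf 1$. Write $m^*$ for $m$ or $\max(m_+,m_-)$, as appropriate. Proposition 1 and Lemma 1(ii) yield

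$$
E_wL(\widetilde W_n)-L(w)\le n(m^*-3/\lambda)+o(n),
$$

uniformly in such $w$. Fix $n$ for which the right side is at most $-2$.

We have $W_n=\widetilde W_n$ on $\{T_n<\min w\}$, and in all cases

$$
L(W_n)-L(\widetilde W_n)\le(1+A)\sum_{t\le n}\sigma_t^*+AR_0+3T_n .
$$

The right side is integrable and does not depend on $w$. Hence there is $R_1>0$ such that

$$
E_wL(W_n)\le L(w)-1\qquad\text{if }\psi(w)\le R_0,\ \min w\ge R_1. \tag{6}
$$

The states of $\mathcal W$ covered by neither (5) nor (6) form a bounded set $\mathcal C$. Observe the chain after one step or after $n$ steps, according to which inequality applies. Since $L\ge0$, optional stopping shows that the mean time to reach $\mathcal C$ is at most $nL(w)$.

From $\mathcal C$, the next state is $0$ with probability bounded away from zero, because $\tau_1$ is unbounded. Also, $E_wL(W_1)$ is bounded on $\mathcal C$. Thus the number of visits to $\mathcal C$ before emptying has a geometric tail, and the mean time between visits is bounded. This proves stability. □

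THEOREM 3. *Consider a regular or lattice pair and a vector $x$. In the lattice case, let $m$ denote the value on the coset of $x$. Suppose $\lambda m>3$, and define*

$$
\mathcal G=\Big\{\frac{W_n}{n}\to\Big(\frac m3-\frac1\lambda\Big)\mathbf 1\Big\}.
$$

1. *Starting from $x+t\mathbf 1$, the probability that $\mathcal G$ occurs and no server is ever idle tends to 1 as $t\to\infty$.*
2. *If the pair is regular, then $P_w[\mathcal G]=1$ for every $w$.*

PROOF. By Proposition 1, $\inf_n(\min X_n-T_n)$ is almost surely finite. On the event that it exceeds $-t$, induction gives $W_n=X_n+(t-T_n)\mathbf 1$ for all $n$, and no server becomes idle. This proves part 1.

For part 2, Lemma 1(i) shows that $W_n$ visits $\{\psi\le R_0\}$ infinitely often. By Lévy's zero-one law, it suffices to bound $P_w[\mathcal G]$ away from zero on this set.

Suppose that successive customers bring jobs of size in $(\eta/2,\eta)$ to a lowest server, with interarrival times less than $\eta/12$. Each step increases $s$ by at least $\eta/4$, while $D$ remains at most $R=\max(2R_0,\eta)$. So, with probability bounded away from zero, the system reaches a state $x$ with $\min x\ge1$ and $D(x)\le R$.

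Choose $b$ with $1/\lambda<b<m/3$. The minimum of the saturated chain is nondecreasing. Apply Lemma 2, and then Proposition 1 with initial law $\nu$. This gives $n_0$, independent of $x$, such that

$$
P_x[\min X_n\ge1+bn\text{ for all }n\ge n_0]\ge\beta/2 .
$$

The event

$$
\{T_{n_0}<1\}\cap\{T_n-T_{n_0}\le b(n-n_0)\text{ for all }n\ge n_0\}
$$

has positive probability and is independent of the saturated chain. When both events occur, no server is idle and $\mathcal G$ holds almost surely. □

REMARK. A regular pair thus has a critical arrival rate

$$
\lambda_c(F)=\frac{3}{m_r+(m_l-m_r)\alpha(F)}, \tag{7}
$$

which does not depend on the initial state. If $m_l=m_r$, it is determined by the common mean.

**5. Rare service times off the lattice.** If a small fraction of the service times are not integers, the saturated chain moves slowly from coset to coset. If these exceptions occur only at left servers, it leaves a coset $y$ at a rate proportional to $\alpha(y)$. The time spent there is proportional to $1/\alpha(y)$, which produces a harmonic mean. This is an instance of the aggregation principle of Simon and Ando [12]. We prove it directly, since the state space is infinite and $\alpha(y)$ is discontinuous.

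Let $G$ be a lattice pair on $\{0,\ldots,B\}$, and let $\alpha(y)$ refer to $G$. Let $G^\varepsilon\to G$ be pairs supported on the same set, and put

$$
F_l^\varepsilon=(1-\varepsilon)G_l^\varepsilon+\varepsilon U,\qquad F_r^\varepsilon=G_r^\varepsilon .
$$

We consider two cases.

(a) $U$ is uniform on $(0,1)$. Here $Y$ is the set of generic cosets, and $\omega$ is the uniform law of $(f^2,f^3)$ on the unit square.

(b) $U=\delta_{1/2}$. Here $Y$ consists of the four cosets of $x$, $x+e_1/2$, $x+e_2/2$ and $x+e_3/2$ for some fixed $x$, and $\omega$ is uniform on $Y$.

In case (a), $F^\varepsilon$ is regular. In case (b), it is a lattice pair of span $1/2$ for small $\varepsilon$, and the union of $Y$ is one of its cosets. In either case it has a unique stationary law $\pi^\varepsilon$ carried by the union of $Y$; for (a) this uses Lemma 3.

PROPOSITION 4. *If $G$ satisfies* (3) *on every $y\in Y$, then*

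$$
\lim_{\varepsilon\to0}\pi^\varepsilon(\rho)=\Big(\int_Y\frac{\omega(dy)}{\alpha(y)}\Big)^{-1}.
$$

PROOF. Let $P$ and $P_\varepsilon$ be the kernels for $G$ and $F^\varepsilon$. We regard functions on $Y$ as functions of the state. Lemma 1(iii) and Theorem 1 bound $\pi^\varepsilon(V)$ uniformly for small $\varepsilon$. Since the jumps are bounded and $F^\varepsilon\to G$ in total variation,

$$
|(P_\varepsilon-P)f|\le o(1)V\qquad\text{uniformly over }|f|\le V .
$$

By (2) and (3), the function $u_i=\sum_{n\ge0}(P^n\rho_i-\alpha/3)$ satisfies $|u_i|\le CV$ and $u_i-Pu_i=\rho_i-\alpha/3$. Let $g$ be a bounded measurable function on $Y$. Because $P$ preserves cosets, $P(gu_i)=gPu_i$. Stationarity of $\pi^\varepsilon$ therefore gives

$$
\pi^\varepsilon\big(g(\rho_i-\alpha/3)\big)=\pi^\varepsilon\big((P_\varepsilon-P)(gu_i)\big)\longrightarrow0. \tag{8}
$$

Let $Q_i$ be the kernel on $Y$ that adds a variable of law $U$ to coordinate $i$, and let $Q=(Q_1+Q_2+Q_3)/3$. Only the exceptional jobs change the coset, so

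$$
P_\varepsilon g-g=\varepsilon\sum_i\rho_i\,(Q_ig-g).
$$

Integrate against $\pi^\varepsilon$, divide by $\varepsilon$, and apply (8) to each function $Q_ig-g$. The result is

$$
\pi^\varepsilon\big(\alpha\,(Qg-g)\big)\longrightarrow0. \tag{9}
$$

In both cases $\omega$ is stationary for $Q$, and $Q^2(y,\cdot)\ge\frac23\omega$. Indeed, in case (a), shifting two different coordinates makes the coset uniform. In case (b), $Q$ moves to each of the other three cosets with probability $1/3$.

Set $J=\int\alpha^{-1}\,d\omega$. Since $\alpha\ge1/3$, the series $g=\sum_{n\ge0}Q^n(\alpha^{-1}-J)$ converges uniformly, and $g-Qg=\alpha^{-1}-J$. Substituting in (9) gives $J\pi^\varepsilon(\alpha)\to1$. Finally, (8) with $g=1$ gives $\pi^\varepsilon(\rho)-\pi^\varepsilon(\alpha)\to0$. □

COROLLARY 1. *In case* (a), *$\alpha(F^\varepsilon)$ tends to the harmonic mean of $\alpha_+$ and $\alpha_-$. If the uniform component is added to the right law instead, $1-\alpha(F^\varepsilon)$ tends to the harmonic mean of $1-\alpha_+$ and $1-\alpha_-$. When $\alpha_+\ne\alpha_-$, the two resulting limits of $\alpha(F^\varepsilon)$ differ.*

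PROOF. Positive and negative cosets each have $\omega$-measure $1/2$, which gives the first limit. The second follows by reflection. If $\alpha_+\ne\alpha_-$, the first limit of $\alpha(F^\varepsilon)$ is strictly below $(\alpha_++\alpha_-)/2$ and the second is strictly above it. □

The next lemma supplies many lattice pairs with $\alpha_+\ne\alpha_-$. Its proof uses the perturbation series of Schweitzer [11].

LEMMA 4. *Let $G^0$ be a pair of the form* (4), *let $G^1$ be any lattice pair, and put $G^t=(1-t)G^0+tG^1$. Then $\alpha_+(G^t)\ne\alpha_-(G^t)$ for all but finitely many $t\in[0,1]$.*

PROOF. Fix a generic coset, and let $P_t$ and $\pi_t$ be the kernel and stationary law for $G^t$. On the space of functions with norm $\sup|f|/V$, the operator $\Delta=P_1-P_0$ is bounded. By (2), so is $Z_t=\sum_{n\ge0}(P_t^n-\pi_t)$.

From $P_u-P_t=(u-t)\Delta$ and $(I-P_t)Z_t=I-\pi_t$ we get

$$
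\pi_u-\pi_t=(u-t)\,\pi_u\Delta Z_t .
$$

For $u$ near $t$, it follows that $\pi_u=\pi_t\sum_{k\ge0}(u-t)^k(\Delta Z_t)^k$. Thus $\alpha_+(G^t)-\alpha_-(G^t)$ is real analytic on $[0,1]$, endpoints included. It is nonzero at $t=0$ by Proposition 2. □

**6. Dependence on the distributions and on the initial state.** We first show that no finite list of continuous statistics determines stability, even in a small neighborhood of a given pair. Distances between laws are taken in the Wasserstein metric of order one.

THEOREM 4. *Let $F$ be any pair of service laws with finite, positive and unequal means $m_l,m_r$. Let $\varphi_1,\ldots,\varphi_k$ be continuous functions on $[0,\infty)$. Every neighborhood of $F$ contains two regular pairs $F'$ and $F''$ with the following properties.*

1. *All four laws have densities and bounded support, and both pairs have means $m_l,m_r$.*
2. *For each $j$, $\int\varphi_j\,dF_l'=\int\varphi_j\,dF_l''$ and $\int\varphi_j\,dF_r'=\int\varphi_j\,dF_r''$.*
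3. *$\lambda_c(F')\ne\lambda_c(F'')$.*

*For every $\lambda$ strictly between the two critical rates, one system is stable from every state. In the other, all workloads grow linearly almost surely from every state.*

PROOF. By truncating and slightly rescaling each law, we may assume that $F$ is supported in some $[0,B]$, with its means unchanged. Put

$$
\Phi(t)=(1,t,\varphi_1(t),\ldots,\varphi_k(t)),\qquad \mathcal E=\operatorname{Span}\Phi([0,B+1]).
$$

We proceed in three steps, each of which changes the laws by an arbitrarily small amount.

*Step 1: a lattice pair with $\alpha_+\ne\alpha_-$.* Take $h$ small and $N=\lfloor(B+1)/h\rfloor-2$. By continuity of $\Phi$,

$$
B<Nh,\qquad (N+1)h<B+1,\qquad \operatorname{Span}\{\Phi(jh):0\le j\le N\}=\mathcal E. \tag{10}
$$

These conditions persist under small changes of $h$ with $N$ fixed.

Round each service time at random to a neighboring multiple of $h$, preserving its mean. Then mix each law with a small amount of a law that has the same mean and charges every point of $\{0,h,\ldots,Nh\}$. Dividing by $h$ gives a lattice pair $G^1$ on $\{0,\ldots,N\}$ with all weights positive.

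Let $G^0$ be the pair (4) with $p=m_l/(m_l+m_r)$. The means of $G^t$ are $(m_l/h_t,m_r/h_t)$, where $h_t$ is continuous and $h_1=h$. By Lemma 4, we can choose $t$ arbitrarily close to 1 so that $G=G^t$ has $\alpha_+\ne\alpha_-$. After multiplication by $h_t$, this pair is close to $F$ and has exactly the means $m_l,m_r$. Moreover, (10) holds with $h_t$. From now on we measure time in units of $h_t$.

*Step 2: two regular pairs with equal statistics.* Let $U$ be uniform on $(0,1)$. By (10), there is a signed measure $\zeta$ on $\{0,\ldots,N\}$ with $\int\Phi\,d\zeta=\int\Phi\,dU$. For small $\varepsilon>0$,

$$
F'=\big(G_l+\varepsilon(U-\zeta),\ G_r\big),\qquad F''=\big(G_l,\ G_r+\varepsilon(U-\zeta)\big)
$$

are regular pairs with positive weights at $0,\ldots,N$. Both have the same $\Phi$-integrals as $G$. They are the two perturbations of Corollary 1, so we can fix $\varepsilon$ with $\alpha(F')\ne\alpha(F'')$.

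*Step 3: densities.* In each of the four laws, replace the atom at $j$ by a multiple of the uniform law $U_{j,\delta}$ on $(j,j+\delta)$. The vectors $\int\Phi\,dU_{j,\delta}$ lie in $\mathcal E$ and converge to the spanning family $\Phi(j)$ as $\delta\to0$. Changes of size $o(1)$ in the weights therefore restore all the $\Phi$-integrals exactly, and the weights remain positive.

The component $\varepsilon U$ is left untouched, so (A1) holds with constants independent of $\delta$. By Lemma 3, the two values of $\alpha$ still differ for small $\delta$. Since $m_l\ne m_r$, formula (7) gives property 3. The last assertions follow from Theorems 2 and 3. □

REMARK. Taking $\varphi_j(t)=t^j$ shows that no finite number of moments determines stability. For a numerical example with equal first moments, let $G$ be the pair (4) with $p=3/4$, and take $\zeta=(\delta_0+\delta_1)/2$ in Step 2. As $\varepsilon\to0$, the critical rates of $F'$ and $F''$ tend to approximately $6.37$ and $6.20$. For $G$ itself, growth is possible as soon as $\lambda$ exceeds $3/m_+\approx5.80$. All three pairs have means $3/4$ and $1/4$.

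By Section 4, the critical rate of a regular pair does not depend on the initial state. For a lattice pair, ties can recur indefinitely from some initial states. Even though they are broken by a fair coin, they can produce a higher load than either generic coset.

THEOREM 5. *Let $\lambda=20/3$ and*

$$
F_l=(1-\varepsilon)\delta_1+\varepsilon\delta_{1/2},\qquad F_r=(1-\varepsilon)\delta_0+\varepsilon\delta_1 .
$$

*For all sufficiently small $\varepsilon>0$, the following hold.*

1. *The system is stable from the empty state and from Lebesgue-almost every state.*
2. *Starting from $(t,t,t)$, with probability tending to 1 as $t\to\infty$, no server is ever idle and all workloads grow linearly.*

PROOF. This is case (b) of Section 5 with $G=(\delta_1,\delta_0)$. By Proposition 3, the hypothesis of Proposition 4 holds for every choice of $Y$. Also, $m_l\to1$ and $m_r\to0$ as $\varepsilon\to0$, so $m$ and $\alpha$ have the same limit on each coset of span $1/2$.

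Consider a generic coset of span $1/2$, represented by $x$ with distinct coordinates in $[0,1/2)$. The four cosets in $Y$ are generic. Adding $1/2$ to the median coordinate of $x$ reverses the cyclic order, so at least one of the four is negative. By Propositions 3 and 4,

$$
\lim_{\varepsilon\to0}m_\pm\le\frac{4}{2+2+2+3}=\frac49 .
$$

For $x=0$, the set $Y$ consists of the cosets of $0,e_1/2,e_2/2,e_3/2$. The same propositions give

$$
\lim_{\varepsilon\to0}m(0)=\frac{4}{\frac{19}9+3\cdot\frac94}=\frac{144}{319}.
$$

Now

$$
\frac49<\frac3\lambda=\frac9{20}<\frac{144}{319}.
$$

For small $\varepsilon$ we therefore have $\lambda\max(m_+,m_-)<3<\lambda m(0)$. Theorem 2 gives the first assertion and Theorem 3 gives the second. □

## REFERENCES

[1] Baccelli, F. and Foss, S. (1995). On the saturation rule for the stability of queues. *J. Appl. Probab.* **32** 494–507.

[2] Bramson, M. (2011). Stability of join the shortest queue networks. *Ann. Appl. Probab.* **21** 1568–1625.

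[3] Chernova, N., Foss, S. and Kim, B. (2013). A polling system whose stability region depends on a whole distribution of service times. *Oper. Res. Lett.* **41** 188–190.

[4] Cruise, J., Jonckheere, M. and Shneer, S. (2020). Stability of JSQ in queues with general server-job class compatibilities. arXiv:2001.09921.

[5] Dai, J. G., Hasenbein, J. J. and Vande Vate, J. H. (2004). Stability and instability of a two-station queueing network. *Ann. Appl. Probab.* **14** 326–377.

[6] Fayolle, G., Malyshev, V. A. and Menshikov, M. V. (1995). *Topics in the Constructive Theory of Countable Markov Chains.* Cambridge Univ. Press.

[7] Foss, S. (2009). Some open problems related to stability. arXiv:0909.0462.

[8] Foss, S. and Chernova, N. (1998). On the stability of a partially accessible multi-station queue with state-dependent routing. *Queueing Systems* **29** 55–73.

[9] Hairer, M. and Mattingly, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI* 109–117. Birkhäuser, Basel.

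[10] Meyn, S. and Tweedie, R. L. (2009). *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge Univ. Press.

[11] Schweitzer, P. J. (1968). Perturbation theory and finite Markov chains. *J. Appl. Probab.* **5** 401–413.

[12] Simon, H. A. and Ando, A. (1961). Aggregation of variables in dynamic systems. *Econometrica* **29** 111–138.
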